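# Ghost-free dark spinors and their minimal non-locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how non-local a Lorentz invariant spinor of mass dimension one must be if it has no ghosts. A sum rule, valid for exponentially growing spectral measures, gives the bound $\sinh(\ell m)\ge Zm/\Lambda$ on the non-locality length $\ell$. Here $m$ and $Z$ are the mass and residue of the particle, and $\Lambda$ measures the $p^{-2}$ fall-off of the propagator. The bound is attained. We show that no covariant projection operator of the kind proposed for dark spinors gives a ghost-free propagator. We then construct a ghost-free model whose non-locality has finite, arbitrarily short range. Its quartic interaction is renormalizable and obeys the cutting rules to all orders. We derive its complete energy-momentum tensor and find exact de Sitter solutions.

## 1 Introduction

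Most of the energy in the universe is in forms that have been detected only through gravity, and the field that drove inflation is also unknown. This motivates the study of fields whose quantum numbers or dimension keep them from coupling strongly to known matter.

Spinors of mass dimension one are such fields. Their propagator falls as $p^{-2}$ rather than $p^{-1}$, so a quartic self-interaction is renormalizable by power counting. The first example was the ELKO field of Ahluwalia-Khalilova and Grumiller [1]. Böhmer, Burnett, Mota and Shaw [2] exhibited its violation of Lorentz invariance and introduced a general class of non-standard spinors (NSS), with propagator

$$G(p)=\frac{\mathbb I+\mathsf P(p)}{2(p^2-m^2)},\qquad \mathsf P^2=\mathbb I,\qquad \mathsf P(-p)=-\mathsf P(p).\tag{1.1}$$

They proposed a non-local $\mathsf P$ as the only Lorentz invariant, ghost-free choice known to them, and found de Sitter solutions. The contribution of $\mathsf P$ to the energy-momentum tensor was left undetermined in general.

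Later work has mostly kept locality and relaxed Hermiticity or positivity. ELKO fields with Wigner degeneracy [3] are Lorentz covariant, but their quartic interactions are pseudo-Hermitian [4], as are those of second-order spinors [5]. The renormalizable four-fermion theory of Abe, Inami, Izumi and Kawai [6] has states of negative norm. An unsubtracted Källén–Lehmann representation with positive weight forbids a fall-off faster than the free one [7, 8]. That argument does not apply to spectral measures which grow faster than any power, although strictly localizable fields may have them [9, 10].

Entire form factors evade the obstruction. This idea is due to Efimov, who allowed form factors of finite exponential type and applied the method to weak interactions [11]. Asymptotically polynomial form factors were introduced in [12], and non-local fermions are studied in [13, 14]. These constructions give sufficient conditions. To our knowledge the least amount of non-locality that is needed has not been determined.

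We obtain it here, with the best constant (Theorem 1). We also show that the class (1.1) has no ghost-free Lorentz invariant member (Theorem 2). We then give a model which has the properties sought in [2], with a non-locality of finite range (Theorem 3). It has the ultraviolet counterterms of the local second-order spinor, but only positive-norm particles.

In §2 we define ghost-free propagators and derive the bound. In §3 we examine projection operators and construct the new model. Its energy-momentum tensor is found in §4 and its de Sitter solutions in §5. We conclude in §6. The Appendix treats renormalization and unitarity.

## 2 Generalized Spinor Propagators

### 2.1 Notation and Preliminaries

The signature is $(+,-,-,-)$, and $\bar\psi=\psi^\dagger\gamma^0$, $\Pi_\pm=(\mathbb I\pm\gamma^5)/2$, $\kappa=8\pi G$. We write $z=p^2$. A Lorentz invariant Feynman propagator $iS$ has the form

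$$S(p)=-\sum_\pm\big[\not\!p\,A_\pm(z)+B_\pm(z)\big]\Pi_\pm .\tag{2.1}$$

For a Dirac field $A_\pm=1/(m^2-z)$ and $B_\pm=mA_\pm$. Let $A=(A_++A_-)/2$, and let $\|S\|_Q$ be the operator norm of $S$ at $p=(0,\mathbf p)$ with $|\mathbf p|=Q$. Since $A=-\mathrm{tr}(\not\!p\,S)/4z$, we have

$$Q\,|A(-Q^2)|\le\|S\|_Q .\tag{2.2}$$

Constants, denoted by $C$, may change from line to line. In estimates we measure momenta in a fixed unit.

### 2.2 Ghost-Free Propagators

Power counting is carried out at Euclidean momenta, while the particle content is read off at time-like momenta. Analyticity connects the two. We require it, but we do not assume a dispersion relation.

**Definition.** The propagator (2.1) is *ghost-free* if it has the following properties.

1. $A_\pm$ and $B_\pm$ are analytic in $\mathbb C\setminus[0,\infty)$, and $\gamma^0S^\dagger\gamma^0=S$ for space-like $p$.
2. Their jumps across the cut are locally finite measures $\rho_\pm$ and $\sigma_\pm$. This means that, for each $R$, $A_\pm(z)-\int_{[0,R]}d\rho_\pm(s)/(s-z)$ is analytic near $[0,R)$, and likewise for $B_\pm$.
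3. The matrix measure $\sum_\pm(\not\!p\,\rho_\pm+\sigma_\pm)\Pi_\pm\gamma^0$ is positive semi-definite for $p^0>0$, and is not zero.

The third property says that the field creates some states, all of positive norm. The diagonal chiral blocks give $\rho_\pm\ge0$, and the trace shows that $\rho=(\rho_++\rho_-)/2$ is not zero. The first property makes $A_\pm$ real for $z<0$.

**Definition.** The *non-locality length* $\ell$ is the infimum of those $L>0$ for which

$$\rho([0,s])\le Ce^{L\sqrt s},\qquad |A_\pm(z)|+|B_\pm(z)|\le\frac{C\,e^{L|z|^{1/2}}}{\mathrm{dist}(z,[0,\infty))}.\tag{2.3}$$

If there is no such $L$, then $\ell=\infty$. The spinor has *mass dimension one* if, for a mass $m>0$,

$$\Lambda=\sup_{Q>0}\,(Q^2+m^2)\|S\|_Q<\infty .\tag{2.4}$$

Tempered propagators have $\ell=0$. So do those that grow like $\exp|p|^\alpha$ with $\alpha<1$, as is allowed for strictly localizable fields. A finite positive $\ell$ is the quasi-local case [10]. We shall see in §3.2 how $\ell$ appears as a distance.

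### 2.3 A Sum Rule

Let $S$ be ghost-free with $\ell<\infty$, and suppose that $A(-Q^2)=O(Q^{-2})$ at large $Q$. For $L>\ell$ define

$$c(z)=\cosh L\sqrt z,\qquad Q_n=\frac{(n+\frac12)\pi}{L},\qquad r_n=(-1)^n\,\frac{2Q_n}{L}\,A(-Q_n^2),$$

where $n\ge0$. The function $c$ is entire and positive on the cut. Its zeros are the points $-Q_n^2$, and $r_n$ is the residue of $A/c$ there. The use of these nodes is borrowed from the classical proofs of Bernstein's inequality [15]. We claim that

$$\frac{A(z)}{c(z)}=\int\frac{d\rho(s)}{c(s)\,(s-z)}+\sum_{n\ge0}\frac{r_n}{z+Q_n^2}.\tag{2.5}$$

The measure $d\rho/c$ is finite by (2.3), and $r_n=O(1/n)$, so the right hand side converges. Let $F$ be the difference of the two sides. The poles cancel. The jumps also cancel, because $[1/c(z)-1/c(s)]/(s-z)$ is analytic in $z$ near the cut. Hence $F$ is entire.

We first bound its growth. We have

$$|c(z)|\ge\sinh(L\,\mathrm{Re}\sqrt z)\ge \frac{L\,|\mathrm{Im}\,z|}{2|z|^{1/2}} .$$

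The integral in (2.5) is at most $C/|\mathrm{Im}\,z|$. In the series, the terms with $Q_n^2\ge2|z|$ have a bounded sum. There are $O(1+|z|^{1/2})$ other terms, each at most $C/|\mathrm{Im}\,z|$. Using (2.3) with some $L'\in(\ell,L)$, we obtain

$$|F(z)|\le Ce^{L|z|^{1/2}}\big(1+|\mathrm{Im}\,z|^{-2}\big).$$

Now $\log|F|$ is at most its average over a unit circle, and the average of $\log(1+|\mathrm{Im}\,z|^{-2})$ over such circles is uniformly bounded. So $|F(z)|\le Ce^{L|z|^{1/2}}$, and $F$ has order at most $1/2$.

Next choose $\vartheta\in(0,\pi/2)$ with $L\cos(\vartheta/2)>L'$. On the rays $\arg z=\pm\vartheta$, the function $A/c$ decays exponentially in $|z|^{1/2}$. The integral and the series tend to zero there by dominated convergence. The rays bound two sectors, each of opening less than $2\pi$. By the Phragmén–Lindelöf theorem $F$ is bounded in both. It is therefore constant, and the constant is zero. This proves (2.5).

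If the spinor has mass dimension one, (2.2) and (2.4) give

$$|r_n|\le\frac{2\Lambda}{L\,(Q_n^2+m^2)},\tag{2.6}$$

which is summable. Multiply (2.5) by $z$ and let $z\to\infty$ along one of the rays. Dominated convergence gives the sum rule

$$\int\frac{d\rho(s)}{\cosh L\sqrt s}=\frac2L\sum_{n\ge0}(-1)^n\,Q_n\,A(-Q_n^2).\tag{2.7}$$

The left hand side is a positive average over the physical spectrum. The right hand side involves only Euclidean momenta $Q\ge\pi/2L$.

### 2.4 Minimal Non-Locality

**Theorem 1.** *Let $S$ be ghost-free, with non-locality length $\ell<\infty$.*

*(a) If $\|S\|_Q=o(1/Q)$ as $Q\to\infty$, then $\ell>0$.*

*(b) If $S$ has mass dimension one, then*

$$\int\frac{d\rho(s)}{\cosh\ell\sqrt s}\le\frac{\Lambda}{m}\tanh\ell m .\tag{2.8}$$

*In particular, a particle of mass $m$ and residue $Z=\rho(\{m^2\})$ requires*

$$\boxed{\ \ell\ \ge\ \frac1m\,\mathrm{arsinh}\,\frac{Zm}{\Lambda}\ }\tag{2.9}$$

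*(c) For all $\ell,m,\Lambda>0$, equality in (2.9) is attained by*

$$S_*(p)=\frac{\Lambda}{\cosh\ell m}\,\frac{\sinh\ell(\not\!p+m)}{p^2-m^2}.\tag{2.10}$$

*Every other propagator attaining it has the same function $A$.*

To prove (a), suppose that $\ell=0$, so that (2.5) holds for all $L>0$. Evaluate it at $z=-\pi^2/L^2$, where $c=-1$, and multiply by $\pi^2/L^2$:

$$\int\frac{d\rho(s)}{(1+L^2s/\pi^2)\cosh L\sqrt s}=-\frac{\pi^2}{L^2}A\Big(-\frac{\pi^2}{L^2}\Big)-\sum_{n\ge0}\frac{r_n}{(n+\frac12)^2-1}.$$

Let $\epsilon_L=\sup_{Q\ge\pi/2L}Q^2|A(-Q^2)|$. Then $|r_n|\le2\epsilon_L/[\pi(n+\frac12)]$, so the right hand side is at most $C\epsilon_L$ with $C$ a pure number. By (2.2), $\epsilon_L\to0$ as $L\to0$. The left hand side increases to the total mass of $\rho$. Thus $\rho=0$, which is a contradiction.

For (b), insert (2.6) into (2.7) and use

$$\sum_{n\ge0}\frac1{Q_n^2+m^2}=\frac{L}{2m}\tanh Lm .$$

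Letting $L$ decrease to $\ell$ gives (2.8) by monotone convergence. Keeping only the atom at $m^2$ gives (2.9).

For (c), regard $S_*$ as a function of an eigenvalue $\zeta$ of $\not\!p$. The numerator cancels the pole at $\zeta=-m$. The pole at $\zeta=m$ has residue $Z=\Lambda\sinh(\ell m)/m$. So $S_*$ is $Z/(\not\!p-m)$ plus a real entire function of $\not\!p$ of exponential type $\ell$, and it is ghost-free. At space-like momenta $\zeta=\pm iQ$, and

$$|\sinh\ell(m\pm iQ)|^2=\sinh^2\ell m+\sin^2\ell Q .$$

The maximum is $\cosh^2\ell m$, so the supremum in (2.4) is $\Lambda$.

Finally, (2.5) and (2.7) extend to $L=\ell$ by the same limit as in (b). Equality in (2.9) forces $\rho=Z\delta_{m^2}$, and forces each $r_n$ to equal the right hand side of (2.6). Equation (2.5) then determines $A$. This completes the proof.

For a single pole, (2.9) reduces to a classical type of estimate for entire functions that are bounded on a line [15]. The theorem shows that no further spectrum, however fast it grows, can improve on it. With several flavours it applies to each diagonal entry of the propagator.

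The ratio $\Lambda/Z$ is a mass and does not depend on the normalization of the field. When it is large compared with $m$, the bound becomes $\ell\gtrsim Z/\Lambda$. In the normalization of (1.1), where $Z=1/2m$, a numerator $(p^2-m^2)S$ of norm at most one requires $\ell m\ge\ln[(1+\sqrt5)/2]$.

## 3 Specific Non-Standard Spinor Models

### 3.1 Projection Operators

An odd, Lorentz covariant matrix has the form $\mathsf P=\not\!p\,(\alpha_+\Pi_++\alpha_-\Pi_-)$ at space-like momenta, with $\alpha_\pm$ functions of $z$. The condition $\mathsf P^2=\mathbb I$ reads $z\alpha_+\alpha_-=1$, so it leaves one function free.

The choice made in [2] is $\mathsf P=\gamma^5\not\!p/Q$ at space-like momenta. For it $\alpha_+=-\alpha_-$, and both are proportional to $(-z)^{-1/2}$. Analytic continuation gives a continuum with $\rho_+=-\rho_-\neq0$, so one chirality is a ghost. The operator used at time-like momenta in [2] is not this continuation, and with it the propagator violates property 1 instead. No other choice avoids the difficulty.

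**Theorem 2.** *For $m>0$, no Lorentz covariant propagator of the form (1.1) is ghost-free, whatever its growth.*

Suppose that one were. Since $A_\pm=\alpha_\pm/[2(m^2-z)]$, analyticity gives

$$A_+A_-=\frac1{q(z)},\qquad q(z)=4z(m^2-z)^2,\tag{3.1}$$

throughout the cut plane.

We first show that $A_\pm$ are meromorphic near any point of the positive axis other than $m^2$. There $q>0$. Both $f=A_+$ and $1/f=qA_-$ are locally the sum of the Cauchy transform of a positive measure and an analytic function that is real on the axis. For small $y=\mathrm{Im}\,z>0$ it follows that $\mathrm{Im}f\ge-Cy$ and $\mathrm{Im}(1/f)\ge-Cy$. Hence

$$|\mathrm{Im}f|\le Cy\,(1+|f|^2).$$

The function $(f-i)/(f+i)$ is therefore analytic just above the axis, and its modulus tends uniformly to one as $y\to0$. By Schwarz reflection it continues across the axis. Thus $A_\pm$ are meromorphic there. Positivity makes each pole of the form $w/(s-z)$ with $w>0$.

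On each of the intervals $(0,m^2)$ and $(m^2,\infty)$, equation (3.1) shows that $A_+$ and $A_-$ have a common sign, and that a zero of one is a pole of the other. At every such point the sign changes from positive to negative as $z$ increases. There is thus at most one such point in each interval. So $0$ and $m^2$ are isolated singularities, and by property 2 they are at most simple poles of $A_\pm$.

At $z=0$ the product has a pole. One factor is then $-w/z$ to leading order, so the common sign is negative just to the right of zero. It must stay negative up to $m^2$. At $m^2$ the product has a double pole, so both factors have poles, and both are positive just to the left. This contradiction proves the theorem.

### 3.2 A Ghost-Free Model of Finite Range

The Klein–Gordon propagator is $1/[(\not\!p-m)(\not\!p+m)]$, and its ghost is the pole at $\not\!p=-m$. We remove that pole by truncating the Laplace representation of $(\not\!p+m)^{-1/2}$.

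Fix $\ell>0$ and a smooth function $w\ge0$ with $w(u)=1$ for $u\le\frac14$ and $w(u)=0$ for $u\ge\frac12$. Define

$$K(\zeta)=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\;w(t/\ell)\,e^{-t(\zeta+m)}=\sum_{n\ge0}k_n\zeta^n .\tag{3.2}$$

This is an entire function with real coefficients and exponential type at most $\ell/2$. With $D=i\gamma^\mu\nabla_\mu$, the model is

$$\mathcal L=\mathrm{Re}\big[\bar\chi(D-m)\chi\big]-U(\Phi),\qquad \Phi=\bar\psi\psi,\qquad \psi=K(D)\chi .\tag{3.3}$$

We write $V=m^2\Phi+U$ for the full potential. If $w$ is replaced by $1$, then $K=(D+m)^{-1/2}$, and (3.3) formally becomes the Lagrangian $\bar\psi D^2\psi-V$ used in [2] before projection. The propagator of $\psi$ is

$$S(p)=\frac{K(\not\!p)^2}{\not\!p-m}.\tag{3.4}$$

**Theorem 3.** *For every $\ell>0$ and $m>0$ the model has the following properties in flat space.*

*(a) $S$ is ghost-free, with non-locality length at most $\ell$. At Euclidean separations greater than $\ell$ it is exactly $Z=K(m)^2>0$ times the Dirac propagator.*

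*(b) $S-(p^2-m^2)^{-1}$ is a Schwartz function of the Euclidean momentum. In particular $\psi$ has mass dimension one.*

*(c) For $U=\frac\lambda2\Phi^2$ the theory is renormalizable to all orders, with the counterterms $\bar\psi\psi$, $\partial_\mu\bar\psi\,\partial^\mu\psi$ and $(\bar\psi\psi)^2$ of the local Klein–Gordon spinor.*

*(d) The renormalized amplitudes obey the cutting rules to all orders. The only intermediate states are those of one positive-norm spin-$\frac12$ particle and its antiparticle.*

For (a), write $K(\zeta)^2=\int_0^\ell dt\,h(t)e^{-t\zeta}$, where $h$ is the real, integrable self-convolution of the weight in (3.2). Then

$$S-\frac Z{\not\!p-m}=-\int_0^\ell dt\,h(t)\int_0^tdu\;e^{-(t-u)m}\,e^{-u\not p}.\tag{3.5}$$

The right hand side is a real entire function of $\not\!p$ of type at most $\ell$. This gives the first statement. At Euclidean momenta

$$e^{-u\not p}=\cos uQ-\not\!p\,\frac{\sin uQ}{Q}.$$

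The functions $\cos uQ$ and $\sin(uQ)/Q$ are the Fourier transforms of the propagators of the wave equation on $\mathbb R^4$ at time $u$. These are supported in $|x|\le u$. So (3.5) vanishes in position space for $|x|>\ell$.

For (b), note that for real $Q$

$$K(iQ)=(m+iQ)^{-1/2}-\int_0^\infty\frac{dt}{\sqrt{\pi t}}\,\big[1-w(t/\ell)\big]e^{-tm}e^{-itQ}.\tag{3.6}$$

The last term is the Fourier transform of a smooth function which vanishes for $t<\ell/4$ and decays exponentially with all its derivatives. It is therefore a Schwartz function of $Q$. Squaring and dividing by $iQ-m$ gives the required decay of $S-(p^2-m^2)^{-1}$ and of its derivatives. Smoothness at $p=0$ follows because both terms are analytic in $\not\!p$ there.

Parts (c) and (d) are proved in the Appendix.

Theorems 1(a) and 3 together locate the threshold exactly: ghost-free spinors of mass dimension one exist within every positive range $\ell$, and none has $\ell=0$.

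It is essential that $K$ is allowed to have zeros. Suppose that $S=E(\not\!p)/(\not\!p-m)$ with $E$ real, entire and zero-free, as is usual in the recent literature [12, 14]. If $E$ has finite type, Hadamard's theorem gives $E=E(0)e^{a\zeta}$ with $a$ real. Then $|E(iQ)|$ is constant and the mass dimension is still $3/2$. Zero-free form factors can therefore lower the dimension only if $\ell=\infty$.

## 4 Energy Momentum Tensor

We now treat the spinor as a classical commuting field, as in [2], and compute $T^{\mu\nu}=-(2/\sqrt{-g})\,\delta\mathcal S/\delta g_{\mu\nu}$ for the action $\mathcal S$ of (3.3). Put $\eta=U'(\Phi)\psi$. The field equation is

$$(D-m)\chi=K(D)\eta .\tag{4.1}$$

We vary the power series for $K(D)$ term by term. Since $|k_n|\le C(\ell/2)^n/n!$, all the series below converge whenever $D^n\chi$, $D^n\eta$ and their first derivatives are locally bounded by $Cb^n$ for some $b$.

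### 4.1 Variation of $D$

For two spinors $\alpha$ and $\beta$ define

$$\tau^{\mu\nu}(\alpha,\beta)=\frac i2\Big[\bar\alpha\gamma^{(\mu}\nabla^{\nu)}\beta-(\nabla^{(\mu}\bar\alpha)\gamma^{\nu)}\beta\Big].$$

Under a symmetric variation of the tetrad, the bilinear $\frac12(\bar\alpha D\beta+\overline{D\alpha}\,\beta)$ changes by $-\frac12\delta g_{\mu\nu}\tau^{\mu\nu}$. The spin connection does not contribute, because $\{\gamma^\mu,[\gamma^\nu,\gamma^\rho]\}$ is totally antisymmetric. This bilinear differs from $\bar\alpha D\beta$ by a divergence. Varying the integrals of both, including the volume element, gives

$$\int\!\sqrt{-g}\;\bar\alpha\,\delta D\,\beta=-\frac12\int\!\sqrt{-g}\;\delta g_{\mu\nu}\Big[\tau^{\mu\nu}(\alpha,\beta)+\frac12g^{\mu\nu}\big(\bar\alpha D\beta-\overline{D\alpha}\,\beta\big)\Big].\tag{4.2}$$

### 4.2 Variation of $K(D)$

At fixed $\chi$ we have $\delta\psi=\sum_{j,n\ge0}k_{j+n+1}D^j\,\delta D\,D^n\chi$. This changes the action by $-2\,\mathrm{Re}\int\sqrt{-g}\,\bar\eta\,\delta\psi$. Move $D^j$ onto $\eta$ and apply (4.2). The terms proportional to $g^{\mu\nu}$ telescope:

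$$\sum_{j,n}k_{j+n+1}\Big(\overline{D^j\eta}\,D^{n+1}\chi-\overline{D^{j+1}\eta}\,D^n\chi\Big)=\bar\eta\psi-\overline{K\eta}\,\chi .$$

The remaining dependence on the metric contributes $\tau^{\mu\nu}(\chi,\chi)-g^{\mu\nu}\mathcal L$. The total coefficient of $g^{\mu\nu}$ is thus $-\mathcal L-\mathrm{Re}(\bar\eta\psi-\overline{K\eta}\,\chi)$. By (4.1) this equals $U-\Phi U'=V-\Phi V'$. Therefore

$$T^{\mu\nu}=\tau^{\mu\nu}(\chi,\chi)-2\,\mathrm{Re}\sum_{j,n\ge0}k_{j+n+1}\,\tau^{\mu\nu}(D^j\eta,D^n\chi)+g^{\mu\nu}(V-\Phi V').\tag{4.3}$$

This holds in an arbitrary background and includes the whole variation of the non-local operator.

## 5 Cosmology of Ghost-Free NSS

### 5.1 De Sitter Solutions

Take $ds^2=dt^2-e^{2Ht}d\mathbf x^2$ with $H>0$. On homogeneous spinors $D=i\gamma^0(\partial_t+\frac32H)$. Let $\chi=e^{-i\omega t}\chi_0$, with $\omega$ real and $\gamma^0\chi_0=\chi_0$. Then

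$$D\chi=\zeta\chi,\qquad \zeta=\omega+\tfrac32iH,$$

and $\Phi=|K(\zeta)|^2\chi_0^\dagger\chi_0$ is constant. The field equation becomes

$$\zeta-m=U'(\Phi)\,K(\zeta)^2 .\tag{5.1}$$

We have $\tau^{\mu\nu}(D^j\eta,D^n\chi)=U'\,\overline{K(\zeta)}\,\bar\zeta^{\,j}\zeta^n\,\tau^{\mu\nu}(\chi,\chi)$ and $\sum k_{j+n+1}\bar\zeta^{\,j}\zeta^n=\mathrm{Im}K(\zeta)/\mathrm{Im}\,\zeta$. The first two terms of (4.3) therefore combine into

$$\tau^{\mu\nu}(\chi,\chi)\left[1-U'\,\frac{\mathrm{Im}\,[K(\zeta)^2]}{\mathrm{Im}\,\zeta}\right].$$

This vanishes by the imaginary part of (5.1). All the Einstein equations then reduce to

$$3H^2=\kappa\,(V-\Phi V').\tag{5.2}$$

Equation (5.1) implies $K(\zeta)\ne0$, so $\chi_0$ can be normalized to give any $\Phi>0$. Every solution $(\omega,H,\Phi)$ of (5.1) and (5.2) with $H,\Phi>0$ is thus an exact de Sitter solution.

### 5.2 Relation to the Projected Model

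Write $(\zeta+m)K(\zeta)^2=1+\delta(\zeta)$. The tail of the integral (3.2) shows that $\delta\to0$ exponentially as $\ell\to\infty$, uniformly on compact subsets of $\mathrm{Re}\,\zeta>-m$. Its derivative does the same, since $\delta$ is analytic. Equation (5.1) reads

$$\zeta^2-m^2=(V'-m^2)(1+\delta).$$

For $\delta=0$ its imaginary part gives $\omega=0$, and we recover the conditions of [2]:

$$H^2=-\frac49V'=\frac\kappa3\,(V-\Phi V').$$

At such a solution the three real equations have Jacobian $\pm18H^2V''(1-3\kappa\Phi/4)$ with respect to $(\omega,H,\Phi)$. By the implicit function theorem, *every non-trivial de Sitter solution of [2] with $V''\ne0$ and $3\kappa\Phi\neq4$ persists in the ghost-free model for all sufficiently large $\ell$*, with exponentially small corrections.

For example, take the renormalizable potential $V=m^2\Phi+\frac\lambda2\Phi^2$, with no cosmological constant and $\lambda<-\frac32\kappa m^2$. The limiting solutions are

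$$\Phi=\frac4{3\kappa}\left(1\pm\sqrt{1-\frac{3\kappa m^2}{2|\lambda|}}\right),\qquad H^2=\frac{\kappa|\lambda|}6\,\Phi^2,$$

and both satisfy the non-degeneracy condition.

## 6 Conclusions

A Lorentz invariant, ghost-free spinor of mass dimension one must have a propagator that grows at least exponentially in $|p|$ in the complex plane. The least possible rate is given by (2.9) and is attained by (2.10). Projection operators cannot give a ghost-free propagator at any rate of growth.

The model (3.3) shows that a finite range of non-locality is enough. Its propagator is that of a Dirac field beyond the distance $\ell$, while its ultraviolet divergences are those of the Klein–Gordon spinor. It is renormalizable and perturbatively unitary with a positive metric. Its energy-momentum tensor is explicit, and it retains the non-degenerate de Sitter solutions of [2] when $\ell$ is large.

These results have three limits. The no-go statements assume analyticity, and do not address prescriptions that abandon the continuation from Euclidean momenta. The interacting theory is constructed order by order, and its amplitudes grow at time-like momenta above $1/\ell$, where we claim no control of the series. Finally, we have not established the stability of the de Sitter solutions, which does not follow from the absence of ghosts in the vacuum.

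## A Path Integral Quantization

### A.1 Renormalization

In this appendix the fields anticommute. The Euclidean covariance is $\mathcal C=-S=\Delta+R$, where $\Delta=(Q^2+m^2)^{-1}$ and $R$ is a Schwartz function by Theorem 3(b). We regulate it as $\Delta_\epsilon+R$, with $\Delta_\epsilon=e^{-\epsilon(Q^2+m^2)}\Delta$.

For a fixed bare interaction, let $W[\mathcal C]$ be the generating functional of connected amputated functions with covariance $\mathcal C$. Wick's theorem gives the usual composition rule: $W[\mathcal C_1+\mathcal C_2]$ is the sum of connected graphs whose vertices are the kernels of $W[\mathcal C_1]$ and whose lines are $\mathcal C_2$. At each order in $\lambda$ there are finitely many such graphs.

We use the renormalization theorem for massive scalar $\phi^4$ theory [16], whose proof is independent of the number of components. It states that real mass, kinetic and quartic counterterms can be chosen, order by order, so that the momentum space kernels of $W[\Delta_\epsilon]$ converge as $\epsilon\to0$. The kernels are bounded by polynomials in the momenta, uniformly in $\epsilon$.

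This theorem also holds for the Klein–Gordon spinor. Since $\Delta_\epsilon$ is proportional to the unit matrix, the graphs are those of $M$ complex scalars, with each closed index loop giving $-4$ instead of $M$ (compare [17]). With renormalization conditions at zero momentum, the coefficient of each index structure is a polynomial in $M$ at each order. Convergence and bounds at positive integers $M$ imply the same at $M=-4$. We use these counterterms from now on.

**Lemma.** *If $R_\epsilon$ converges in Schwartz space, the kernels of $W[\Delta_\epsilon+R_\epsilon]$ converge and are uniformly polynomially bounded. The limit depends only on $\lim R_\epsilon$.*

To see this, apply the composition rule with $\mathcal C_2=R_\epsilon$. In each graph choose a spanning tree, and take the momenta of the lines outside it as loop variables. Every loop variable then carries a rapidly decreasing factor, while the vertices and the tree lines are polynomially bounded. Dominated convergence proves the Lemma.

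Taking $R_\epsilon=R$ proves Theorem 3(c). The finite part of the mass counterterm is free, and we fix it at each order so that the pole remains at $\not\!p=m$.

### A.2 Cutting Rules

We use the theorem of Pius and Sen [18]. It concerns a field with the canonical massive propagator and vertices which

1. are entire in the momenta;
2. vanish exponentially as energies tend to $\pm i\infty$ or spatial momenta tend to $\pm\infty$;
3. satisfy the reality condition $\mathcal V(k)^*=\mathcal V(-k^*)$.

The amplitudes, defined by continuation from imaginary energies, then obey the Cutkosky rules to all orders. The proof is written for a scalar and, as noted there, extends to fields with spin. For a Dirac field the polynomial numerator $\not\!p+m$ can be included in the vertex factors, and the conjugation in condition 3 is Dirac conjugation.

Our vertices do not satisfy condition 2, and our graphs need subtractions. We therefore first integrate out a part of the propagator that has no pole. A splitting of this kind was used in [19].

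Let $\theta(x)$ be a smooth, real, radial function, equal to one near the origin and zero for $|x|\ge\ell$. Put $\mathcal C_{h,\epsilon}(x)=\theta(x)\Delta_\epsilon(x)$. The heat kernel representation of $\Delta_\epsilon$ shows that $(1-\theta)\Delta_\epsilon$ converges in Schwartz space. By the Lemma, $W[\mathcal C_{h,\epsilon}]$ has a limit.

Every line of this theory has length at most $\ell$. At a given order its connected kernels are therefore supported, up to translations, in a compact set independent of $\epsilon$. The same is true of their limits. By the Paley–Wiener–Schwartz theorem, the limiting kernels are entire in the momenta. They are polynomially bounded on every tube, meaning every region in which the Euclidean momenta have bounded imaginary parts.

Now define

$$\mathcal C_s=\frac{Z\,e^{2(p^2-m^2)/m^2}}{m-\not\!p},\qquad \mathcal C_r=\mathcal C-\theta\Delta-\mathcal C_s .$$

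In position space $\mathcal C_r$ is smooth, since $\mathcal C-\theta\Delta=R+(1-\theta)\Delta$ and $\mathcal C_s$ are smooth. For $|x|>\ell$, Theorem 3(a) shows that it agrees with the Fourier transform of

$$Z\,(m+\not\!p)\int_0^{2/m^2}d\alpha\;e^{-\alpha(Q^2+m^2)} .$$

It thus has Gaussian decay, together with all its derivatives. So $\mathcal C_r(p)$ is entire and rapidly decreasing on every tube. The spanning tree argument then shows that the kernels of

$$W_h=\lim_{\epsilon\to0}W[\mathcal C_{h,\epsilon}+\mathcal C_r]$$

are again entire and polynomially bounded on tubes.

These kernels satisfy the reality condition. The bare interaction is Hermitian, and each line is a real entire function of $\not\!p$. Dirac conjugation of a graph therefore reverses its arrows and conjugates its momenta. The loop contours, with imaginary energies and real spatial momenta, are mapped to themselves. This gives the condition at Euclidean external momenta, and analyticity extends it to all momenta.

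The regulated covariance $\Delta_\epsilon+R$ differs from $\mathcal C_{h,\epsilon}+\mathcal C_r+\mathcal C_s$ by $(1-\theta)(\Delta_\epsilon-\Delta)$, which tends to zero in Schwartz space. By the Lemma and the composition rule, the renormalized amplitudes of (3.3) are exactly the graphs with vertices $W_h$ and lines $\mathcal C_s$. No regulator remains.

Finally, move a factor $\sqrt Z\,e^{(p^2-m^2)/m^2}$ from each end of each line to the adjacent vertex, and attach the same factor to the external legs. On shell it equals $\sqrt Z=K(m)$, the external leg factor of (3.3). The lines are now canonical Dirac propagators, and the vertices satisfy conditions 1–3. The theorem of [18] applies. A cut line gives the positive spin sum over Dirac particle or antiparticle states, which proves Theorem 3(d).
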